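\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\dv}{\operatorname{div}}
\renewcommand{\L}{{\mathcal L}}
\newcommand{\Xb}{\overline X}
\newcommand{\Xinf}{X(\infty)}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Wiener test for Martin points]{A Wiener test for Martin points on manifolds of non-positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which points at infinity of a Cartan-Hadamard manifold of bounded curvature are Martin points for every weakly coercive, uniformly elliptic operator with bounded coefficients. They are the points that satisfy a visibility condition and an integral test of Wiener type. This replaces a sufficient condition stated by Cao, Fan and Ledrappier, which we show to be incorrect for this class of operators. As a consequence, Ancona's description of the Martin boundary persists when the curvature tends to zero more slowly than $(\log r)^{-2}$, and this rate is sharp. On the universal cover of a compact rank one manifold, either a generic point is a Martin point for all such operators at once, or some Schr\"odinger operator has no Martin point. Both cases occur.
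\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a smooth Cartan-Hadamard manifold of dimension at least $2$ whose sectional curvature is bounded below. We fix $o\in X$ and write $|x|=d(o,x)$. Adding the endpoints of geodesic rays gives the geometric compactification $\Xb=X\cup\Xinf$. An elliptic operator with Green function $G$ gives a second compactification, that of Martin, in which a divergent sequence $y_n$ has a limit when the functions
$$K(\cdot,y_n)=G(\cdot,y_n)/G(o,y_n)$$
converge locally uniformly.

In pinched negative curvature the two compactifications agree. Anderson and Schoen \cite{AS} proved this for the Laplacian. Ancona \cite{An} proved it for all operators
$$\L u=\dv(A\nabla u)+B\cdot\nabla u+\dv(uB')-Qu$$
that have bounded measurable coefficients, are uniformly elliptic, and are \emph{weakly coercive}, which means that $\L+\epsilon$ has a positive supersolution for some $\epsilon>0$. We call such operators \emph{admissible}, and normalize $\L G(\cdot,y)=-\delta_y$. Yau \cite{Y} asked for the Martin boundary of the universal cover of a compact rank one manifold. Ballmann \cite{Ba3} treated certain manifolds containing flats, and Cao, Fan and Ledrappier \cite{CFL} proposed to compare the two boundaries one point at a time. The next two definitions are theirs.

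\begin{df}
A \emph{Poisson kernel} of $\L$ at $\xi\in\Xinf$ is a positive $\L$-harmonic function $k$ on $X$ with $k(o)=1$ such that $k(x)=O(G(x,o))$ as $x\to\xi'$, for each $\xi'\in\Xinf\setminus\{\xi\}$.
\end{df}

\begin{df}
The point $\xi$ is a \emph{Martin point} of $\L$ if there is exactly one Poisson kernel $k_\xi$ at $\xi$, and $K(\cdot,y)\to k_\xi$ locally uniformly as $y\to\xi$.
\end{df}

No function is a Poisson kernel at two different points, since it would be a positive harmonic minorant of a multiple of the potential $G(\cdot,o)$.

We call $\xi$ a \emph{universal} Martin point if it is a Martin point of every admissible operator. The main theorem of \cite{CFL}, Theorem 1.3 there, asserts that the endpoint of a ``hyperbolic'' geodesic is universal. The hyperbolic geodesics include the \emph{regular axes}: geodesics that are translated by an isometry and bound no flat half-plane. The assertion is false, even for regular axes in surfaces, as the short Example \ref{twist} shows.

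We replace it by a necessary and sufficient condition, in two parts that are defined precisely in Section 2. Condition (V) says that quasi-geodesics from near $\xi$ to near another boundary point must cross a compact set. Condition (W) says that two curves $\alpha,\beta$ running abreast towards $\xi$ satisfy $\int^\infty e^{-c\,d(\alpha(t),\beta(t))}dt=\infty$ for all $c>0$.

\begin{thm}\label{main}
A point $\xi\in\Xinf$ is a Martin point of every admissible operator if and only if it satisfies {\rm(V)} and {\rm(W)}.
\end{thm}

For axes only visibility matters, and the correct form of \cite[Corollary 1.4]{CFL} is the following.

\begin{crl}\label{axis}
An endpoint of a regular axis is a universal Martin point if and only if the two endpoints are $\lambda$-visible for every $\lambda\ge1$.
\end{crl}

The arguments of \cite{An} and \cite{CFL} rest on a boundary Harnack inequality that holds with one constant at infinitely many places along a ray. Condition (W) allows the constants to blow up, and so it applies where the curvature tends to zero. Let $\sec^+(x)$ be the largest sectional curvature at $x$.

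\begin{crl}\label{decay}
Suppose that $\sec^+(x)(\log|x|)^2\to-\infty$ as $|x|\to\infty$. Then the Martin compactification of every admissible operator is $\Xb$. On the other hand, for every $a>0$ there is a surface $X$ with $\sec^+(x)(\log|x|)^2\to-a^2$ that has no universal Martin point.
\end{crl}

Now let $X$ cover a compact manifold $M$, with group $\Gamma$. Assume that $M$ has \emph{rank one}: some geodesic has rank one, that is, it carries no non-zero perpendicular parallel Jacobi field. Call a finite measure $\mu$ on $\Xinf$ \emph{doubly ergodic} if it has full support and every $\Gamma$-invariant Borel subset of $\Xinf^2$ is null or conull for $\mu\times\mu$. The geodesic ergodic measures of \cite{CFL}, among them the Patterson-Sullivan and harmonic measures, are of this kind. Theorem 1.7 of \cite{CFL} asserts that the Martin points of any admissible operator are generic and of full measure. We find exactly when this is so.

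\begin{thm}\label{dich}
Let $X$ be the universal cover of a compact rank one manifold.
\begin{itemize}
\item[(i)] If for every $\lambda\ge1$ some pair of points of $\Xinf$ is $\lambda$-visible, then the universal Martin points form a residual set, of full measure for every doubly ergodic measure.
\item[(ii)] Otherwise there is a smooth bounded function $Q\ge1$ such that $\Delta-Q$ has no Martin point.
\end{itemize}
Case {\rm(i)} holds if $\Gamma$ is non-elementary relatively hyperbolic. Case {\rm(ii)} holds for some three-dimensional graph manifolds.
\end{thm}

\begin{rem}
The positive statements apply to the Laplacian whenever it is weakly coercive. The counterexamples use other operators, and $Q$ in (ii) is not required to be $\Gamma$-invariant. Where (V) or (W) fails, we neither prove nor refute the assertions of \cite{CFL} for the Laplacian alone. See Ji \cite{Ji} for the Laplacian in dimension three.
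\end{rem}

The closest later results concern random walks on groups, and give sufficient conditions. Gekhtman, Gerasimov, Potyagailo and Yang \cite{GGPY} showed that a single Martin boundary point lies over each conical point of the Floyd boundary. Cordes, Dussaule and Gekhtman \cite{CDG}, building on \cite{MS}, embedded the Morse boundary of a hierarchically hyperbolic group in the Martin boundary. Liu and Yang \cite{LY} embedded a set of full Patterson-Sullivan measure, for geometric actions with contracting elements. They prove convergence within linear neighborhoods of rays, obtain unrestricted convergence for certain cube complexes, and leave it open in general. Theorem \ref{dich}(ii) shows that it can fail for operators that are not assumed invariant.

Two ideas below are borrowed. One is to weigh the exponential cost of a long path against the Harnack cost of a shortcut; it goes back to \cite{An} and is used in all four of these papers. The other is the logarithmic spiral. Cashen \cite{Ca} used it to show that quasi-isometries need not respect the cone topology on contracting rays, and it underlies the quasi-redirecting of Qing and Rafi \cite{QR}.

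Section 2 reduces Theorem \ref{main} to four propositions. Sections 3 and 4 collect the analytic and geometric tools, and Section 4 derives the corollaries. Sufficiency is proved in Section 5, necessity in Section 6, and Theorem \ref{dich} in Section 7.

\section{Precise statements and plan of the proofs}

For $\lambda\ge1$, a \emph{$\lambda$-quasi-geodesic} is a path $\gamma$, parametrized by arc length, with $|s-t|\le\lambda\,d(\gamma(s),\gamma(t))$ for all $s,t$.

\begin{df}
Two points of $\Xinf$ are \emph{$\lambda$-visible} if they have neighborhoods $U,U'$ in $\Xb$ such that some compact subset of $X$ meets every $\lambda$-quasi-geodesic from $U$ to $U'$. The point $\xi$ satisfies (V) if $\xi$ and $\xi'$ are $\lambda$-visible for all $\xi'\ne\xi$ and all $\lambda\ge1$.
\end{df}

\begin{df}
Two $1$-Lipschitz curves $\alpha,\beta:[0,\infty)\to X$ \emph{run abreast} if, for some $\lambda\ge1$,
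\begin{equation}\label{abreast}
|s-t|\le\lambda\,d(\alpha(s),\beta(t))\qquad\text{for all }s,t\ge0.
\end{equation}
The point $\xi$ satisfies (W) if any two curves that run abreast and tend to $\xi$ satisfy
$$\int_0^\infty e^{-c\,d(\alpha(t),\beta(t))}\,dt=\infty\qquad\text{for every }c>0.$$
\end{df}

For instance, \eqref{abreast} holds if $|\alpha(t)|=|\beta(t)|=t/\lambda$.

In the next three statements $\L$ is any admissible operator. The first is a boundary Harnack inequality.

\begin{thm}\label{bhi}
There are $\Lambda$ and $C$, depending only on $X$ and $\L$, with the following property. If $x,y,p$ are at mutual distances at least $3$, and every $\Lambda$-quasi-geodesic from $x$ to $y$ meets $\overline B(p,R)$, then
$$G(x,y)\le Ce^{CR}\,G(x,p)\,G(p,y).$$
\end{thm}

\begin{prop}\label{unique}
If $\xi$ satisfies {\rm(W)}, there is at most one Poisson kernel at $\xi$.
\end{prop}

\begin{prop}\label{exist}
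If $\xi$ satisfies {\rm(V)}, every limit of $K(\cdot,y_n)$ with $y_n\to\xi$ is a Poisson kernel at $\xi$.
\end{prop}

Subsequential limits exist by Harnack's inequality, so these two propositions give the sufficiency in Theorem \ref{main}. For the necessity we use a variant of quasi-redirecting \cite{QR}.

\begin{df}
A \emph{$\lambda$-spiral} is a path $\gamma:[0,\ell]\to X$, parametrized by arc length, with $|\gamma(0)|+s\le\lambda|\gamma(s)|$ for all $s$. For $\eta,\xi\in\Xinf$ we write $\eta\rightsquigarrow_\lambda\xi$ if, for every $\lambda'>\lambda$, there is a $\lambda'$-spiral from any given neighborhood of $\eta$ to any given neighborhood of $\xi$.
\end{df}

This relation is closed in $\Xinf^2$. A spiral that starts far from $o$ stays far from $o$, so a change of base point alters $\lambda'$ arbitrarily little. Hence the relation is invariant under isometries.

\begin{prop}\label{spiral}
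Fix $\eta$ and $\lambda$, and suppose that $Y=\{\xi:\eta\rightsquigarrow_\lambda\xi\}$ has at least two points. Then there is a smooth bounded $Q\ge1$ such that no point of $Y$ is a Martin point of $\Delta-Q$.
\end{prop}

\begin{prop}\label{drift}
If $\xi$ satisfies {\rm(V)} but not {\rm(W)}, then $\xi$ fails to be a Martin point of some admissible operator $\Delta+B\cdot\nabla$.
\end{prop}

If (V) fails at $\xi$, Lemma \ref{nearest} gives $\eta$, $\lambda$ and $\xi'\neq\xi$ with $\xi,\xi'\in Y$. So these two propositions complete the proof of Theorem \ref{main}.

The following counterexample is independent of the rest of the paper. It is a smooth version of the shear in \cite{Ca}.

\begin{ex}\label{twist}
Give ${\mathbb R}^2$ the metric $dr^2+f(r)^2dt^2$ with $f=\sqrt{1+r^2}$, and let $o=(0,0)$. The curvature is $-f^{-4}$, and $\sigma(t)=(0,t)$ is a regular axis. A unit speed geodesic from $o$ has $f^2\dot t=c$ constant. If $|c|<1$, then along it
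$$|t|\le\int_0^\infty\frac{dr}{f\sqrt{f^2-c^2}}\le\frac{\pi}{2\sqrt{1-c^2}}.$$
So $(r_n,t_n)\to\sigma(\pm\infty)$ whenever $t_n\to\pm\infty$.

The map $S(r,t)=(r,t+\log f(r))$ preserves area and fixes $\sigma$ pointwise. It is bi-Lipschitz because $|f'|\le1$. The pull-back of $\L_0=\Delta-1$ by $S$ is therefore an admissible operator $\L_1=\dv(A\nabla\,\cdot\,)-1$, and $K_1(x,y)=K_0(Sx,Sy)$. The points $y_n=(n,-\frac12\log f(n))$ tend to $\sigma(-\infty)$, while $Sy_n\to\sigma(+\infty)$.

Suppose that both ends of $\sigma$ were Martin points of both operators. Using $\L_1$, we see that $K_0(\cdot,Sy_n)$ and $K_0(\cdot,\sigma(-n))$ have the same limit. That limit would be a Poisson kernel of $\L_0$ at both ends, which is impossible.
\end{ex}

Thus Theorem 1.3 and Corollary 1.4 of \cite{CFL} fail as stated. There is a gap in their Proposition 5.1. The induction there applies the improved constant to translated cones, which needs non-flatness at all the times $pT_0$, whereas it is assumed only at time $0$.

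\section{Preliminaries (Green functions and conditioned chains)}

Fix an admissible $\L$, and decrease $\epsilon$ so that $\L+\epsilon$ is admissible too. We use the classical potential theory of $\L$ (minimum principle, Riesz decomposition, r\'eduites) and three estimates from \cite{An}, also recalled in \cite[Section 3]{CFL}.
\begin{itemize}
\item Harnack's inequality holds for $\L$ and $\L+\epsilon$ on balls of any given radius, uniformly in the center.
\item $C^{-1}\le G(x,y)\le C$ when $d(x,y)=1$ \cite[Proposition 7]{An}.
\item Let $\mu_z$ and $\mu^\epsilon_z$ be the harmonic measures of $z$ in $B(z,1)$ for $\L$ and $\L+\epsilon$. Then $\mu_z\le e^{-\delta}\mu_z^\epsilon$, with $\delta>0$ independent of $z$ \cite[Lemma 9]{An}.
\end{itemize}
Harnack chains give a constant $b\ge1$ with
\begin{equation}\label{harnack}
\varphi(z')\le e^{b(1+d(z,z'))}\varphi(z),\qquad G(z,z')\ge e^{-b(1+d(z,z'))}.
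\end{equation}
Here $\varphi$ is a positive solution for $\L$ or $\L+\epsilon$, or a quotient of two such solutions. It is defined either on the $1$-neighborhood of $[z,z']$, or on $X\setminus\{y\}$ with $z,z'\notin B(y,1)$.

Fix a positive $(\L+\epsilon)$-harmonic function $v$ on $X$, for example a limit of normalized Green functions. It is $\L$-superharmonic. Comparison on a unit sphere and the minimum principle give
\begin{equation}\label{green}
G(z,y)\le C\,v(z)/v(y),\qquad G(x,q)\,G(q,y)\le C\,G(x,y),
\end{equation}
the first for $d(z,y)\ge1$ and the second for $d(x,q),d(q,y)\ge2$.

Let $u$ be either a positive $\L$-harmonic function on $X$ or $G(\cdot,y)$. The \emph{$u$-chain} is the Markov chain $(Z_i)$ with transition probabilities $u(z')\mu_z(dz')/u(z)$. Its steps have length $1$. In the first case put $T=\infty$. In the second, start outside $B(y,1)$ and stop at the first time $T$ with $d(Z_T,y)\le2$; the chain then never enters $B(y,1)$. If $h\ge0$ is $\L$-superharmonic, $(h/u)(Z_{i\wedge T})$ is a supermartingale. Put $\psi=\log(u/v)$.

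\begin{lm}\label{chain}
For the $u$-chain started at $z$, and all $s,r,n\ge0$,
\begin{align}
\PP_z\big(\psi(Z_j)<\psi(z)+\delta j-s\text{ for some }j\le T\big)&\le e^{-s},\label{climb}\\
\PP_z\big(n\le T,\ d(Z_n,z)\le r\big)&\le e^{b(1+r)-\delta n}.\label{speed}
\end{align}
If $u=G(\cdot,y)$, then $T<\infty$ almost surely.
\end{lm}

\begin{proof}
Since $\int v\,d\mu_z\le e^{-\delta}v(z)$, the process $\exp(\delta j-\psi(Z_j)+\psi(z))$, stopped at $T$, is a positive supermartingale starting at $1$. The maximal inequality gives \eqref{climb}. Markov's inequality and \eqref{harnack} give \eqref{speed}. By \eqref{climb}, $\psi(Z_j)\to\infty$ almost surely on $\{T=\infty\}$. If $u=G(\cdot,y)$, then $\psi$ is bounded above outside $B(y,1)$ by \eqref{green}, so $T<\infty$.
\end{proof}

We also use the smooth function $\hat d=\sqrt{1+d^2}$. In each variable its gradient has norm $d/\hat d$, and $\Delta\hat d\le C_X$ by Laplacian comparison.

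\section{Quasi-geodesic estimates}

\begin{lm}[Shortcuts]\label{short}
Let $\gamma:[0,\ell]\to X$ be $1$-Lipschitz and $\Lambda\ge1$. There is a $\Lambda$-quasi-geodesic with the same endpoints, each point $q$ of which satisfies
$$d(q,\gamma(s))+d(q,\gamma(t))\le|s-t|/\Lambda\qquad\text{for some }s,t\in[0,\ell].$$
\end{lm}

\begin{proof}
Weight arc length by $1$ on the image of $\gamma$ and by $\Lambda$ elsewhere. The weight is lower semicontinuous, so some path between the endpoints minimizes weighted length. Each of its subarcs has length at most $\Lambda$ times the distance between its ends. If $q$ is on the image of $\gamma$, take $s=t$. Otherwise $q$ lies on a maximal open subarc off the image, with ends $\gamma(s),\gamma(t)$. By minimality, $\Lambda$ times the length of that subarc is at most $|s-t|$.
\end{proof}

The next lemma is a standard surgery; compare \cite{QR}.

\begin{lm}\label{nearest}
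Let $p$ be a point nearest to $o$ on a $\lambda$-quasi-geodesic. Each of the two halves issuing from $p$ is a $3\lambda$-spiral, and becomes a $3\lambda$-quasi-geodesic when preceded by $[o,p]$. If $\xi,\xi'$ are not $\lambda$-visible, there is $\eta$ with $\eta\rightsquigarrow_{3\lambda}\xi$ and $\eta\rightsquigarrow_{3\lambda}\xi'$.
\end{lm}

\begin{proof}
Let $z\in[o,p]$ and let $x$ lie on the quasi-geodesic. Then $d(z,p)\le|x|-|z|\le d(z,x)$, so $d(p,x)\le2d(z,x)$. The path from $z$ to $x$ through $p$ thus has length at most $(1+2\lambda)d(z,x)$. The case $z=o$ is the spiral inequality. If $\xi,\xi'$ are not $\lambda$-visible, there is a sequence of $\lambda$-quasi-geodesics that leaves every compact set and whose ends tend to $\xi$ and $\xi'$. Take for $\eta$ an accumulation point of their points nearest to $o$.
\end{proof}

Suppose that $\alpha,\beta$ satisfy \eqref{abreast}, and put $r(t)=d(\alpha(t),\beta(t))$. This function is $2$-Lipschitz. For $\gamma,\gamma'\in\{\alpha,\beta\}$, the triangle inequality gives
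\begin{align}
\max(r(s),r(t))&\le2\lambda\,d(\alpha(s),\beta(t)),\label{ab1}\\
|s-t|&\le\lambda\big(d(\gamma'(s),\gamma(t))+r(t)\big).\label{ab2}
\end{align}

Let $\sigma$ be a geodesic ray ending at $\xi$. Define the \emph{width} $\omega_\lambda(t)$ as the infimum of those $R$ for which $\overline B(\sigma(t),R)$ meets every $\lambda$-quasi-geodesic from $B(o,\lambda)$ to a sufficiently small neighborhood of $\xi$. It is finite and $1$-Lipschitz in $t$.

\begin{prop}\label{width}
If $\int_0^\infty e^{-c\,\omega_\lambda(t)}dt=\infty$ for all $c>0$ and $\lambda\ge1$, then $\xi$ satisfies {\rm(W)}. This is so if, for each $\lambda$, either $\liminf_{t\to\infty}\omega_\lambda(t)<\infty$ or $\omega_\lambda(t)=o(\log t)$.
\end{prop}

\begin{proof}
Let $\alpha,\beta$ satisfy \eqref{abreast} and tend to $\xi$. Choose $\Lambda\ge16\lambda^2$ with $\alpha(0),\beta(0)\in B(o,\Lambda)$. Fix $t$ and let $R=\omega_\Lambda(t)+1$. Apply Lemma \ref{short} to a long initial part of $\alpha$. With \eqref{ab2}, it gives $q\in\overline B(\sigma(t),R)$ and $s,s'$ such that
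$$\ell:=d(q,\alpha(s))+d(q,\alpha(s'))\le\lambda(\ell+r(s))/\Lambda.$$
Hence $d(\sigma(t),\alpha(s))\le R+r(s)/(8\lambda)$. Likewise $d(\sigma(t),\beta(s_1))\le R+r(s_1)/(8\lambda)$ for some $s_1$. By \eqref{ab1}, $D=d(\alpha(s),\beta(s_1))$ satisfies $D\le2R+D/2$. So $r(s)\le8\lambda R$ and $d(\sigma(t),\alpha(s))\le2R$. As $r$ and $\alpha$ are Lipschitz,
$$\int_0^\infty e^{-c\,r(s)-d(\sigma(t),\alpha(s))}\,ds\ge c'e^{-(8\lambda c+2)\,\omega_\Lambda(t)},$$
with $c'>0$ independent of $t$. Now integrate in $t$. Since $\int_0^\infty e^{-d(\sigma(t),z)}dt\le2$ for every $z$, we obtain $\int e^{-cr}=\infty$.
\end{proof}

\begin{lm}[Recurrence]\label{recur}
Let $\sigma$ be a geodesic ending at $\xi$. Suppose that $g_j\sigma(t_j+\cdot)\to\tau$ for some isometries $g_j$ and times $t_j\to\infty$. Suppose that the geodesic $\tau$ bounds no flat half-plane and that its ends are $\lambda$-visible. Then $\xi$ and $\xi'$ are $\lambda$-visible for all $\xi'\ne\xi$, and $\omega_\lambda(t_j)$ is bounded.
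\end{lm}

\begin{proof}
The angle $\angle_{\sigma(t)}(\xi,\xi')$ is positive and nondecreasing in $t$. Let $\theta$ be its limit. Any accumulation point $\zeta$ of $g_j\xi'$ satisfies $\angle_{\tau(t)}(\tau(+\infty),\zeta)=\theta$ for all $t$. If $\theta<\pi$, the ideal triangles $\tau(s),\tau(t),\zeta$ are nondegenerate and have angle sum $\pi$. They are then flat \cite[II.9.3]{BH} and fill a flat half-plane bounded by $\tau$. So $\theta=\pi$, and $g_j\xi'\to\tau(-\infty)$.

Let $U^\pm$ be open neighborhoods of $\tau(\pm\infty)$, and $F$ a compact set, that witness the visibility. For large $j$, the set $g_j^{-1}U^+$ contains $\xi$, and $g_j^{-1}U^-$ contains $\xi'$ and $B(o,\lambda)$. Every $\lambda$-quasi-geodesic between these sets meets $g_j^{-1}F$, which lies within bounded distance of $\sigma(t_j)$.
\end{proof}

Corollary \ref{axis} follows from Theorem \ref{main}, Proposition \ref{width} and Lemma \ref{recur}, with $\tau=\sigma$ and with powers of the translation as the $g_j$.

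\begin{proof}[Proof of Corollary \ref{decay}]
We adapt the usual proof of the Morse lemma. Fix $\lambda\ge1$ and $0<\varepsilon\le1/4$. Let $\cosh\theta=2\lambda$ with $\theta>0$, and put $D(q)=D_0+\varepsilon\log(1+|q|)$. Outside a fixed ball, $\sec^+(z)\le-(3\theta)^2/(\varepsilon\log|z|)^2$. So if $D_0$ is large, every geodesic segment of length $D(q)$ issuing from any point $q$ has a subsegment of length $D(q)/3$ on which $\sec^+\le-(3\theta/D(q))^2$.

Let $\pi$ be the nearest-point projection to a complete geodesic. Its differential is described by normal Jacobi fields $J$ along perpendiculars, with $\langle J(0),J'(0)\rangle=0$. Since $|J|''\ge-\sec^+|J|$, the norm $|J|$ is nondecreasing, and grows by a factor of at least $\cosh\theta$ along the subsegment. Hence $\|d\pi_z\|\le1/(2\lambda)$ whenever $d(z,\pi z)\ge D(\pi z)$.

We claim that a $\lambda$-quasi-geodesic from $x$ to $y$ passes within $5D(p)$ of each $p\in[x,y]$. Project to the line through $x$ and $y$, and take $z$ on the path with $\pi z=p$. We may assume $d(z,p)>D(p)$. Consider the maximal subarc around $z$ on which $d(\cdot,\pi\cdot)>D(\pi\cdot)$. Let $z_1,z_2$ be its ends, and put $\ell=d(\pi z_1,p)+d(p,\pi z_2)$. Estimating its length from both sides, and using that $D$ is $\frac14$-Lipschitz, we get
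$$2\lambda\ell\le\lambda\,d(z_1,z_2)\le\lambda\big(\tfrac54\ell+2D(p)\big).$$
So $\ell\le\frac83D(p)$ and $d(z_1,p)\le\frac54\ell+D(p)\le5D(p)$, as claimed.

As $\varepsilon$ is arbitrary, $\omega_\lambda(t)=o(\log t)$ along every ray, and (W) holds everywhere. For (V), take $\lambda$-quasi-geodesics that leave every compact set, with ends tending to $\xi$ and $\xi'$. Let $p_n$ be their points nearest to $o$; we may assume that $[o,p_n]$ converges to a ray $\tau$. By Lemma \ref{nearest} and the claim for $3\lambda$, the ray from $o$ to $\xi$ is within $O(\log t)$ of $\tau$ at time $t$. It therefore equals $\tau$. The same holds for $\xi'$, so $\xi=\xi'$.

By Theorem \ref{main} every point is a Martin point. Thus $\xi\mapsto k_\xi$ extends the identity of $X$ to a continuous map of $\Xb$ onto the Martin compactification. This map is injective, hence a homeomorphism.

For the last assertion take the metric $d\rho^2+f(\rho)^2d\phi^2$ in polar coordinates, with $f$ smooth and convex, $f(\rho)=\rho$ near $0$, and $f(\rho)=\exp(a\rho/\log\rho)$ for large $\rho$. Then $f'/f\sim a/\log\rho$, and the curvature is asymptotic to $-a^2/(\log\rho)^2$. For large $t$, the curves $(t,0)$ and $(t,(\log t)/f(t))$ have bounded speed and the same limit in $\Xinf$. After an affine change of time they run abreast. On $[t-\log t,t+\log t]$ the function $f$ varies by a bounded factor, so their distance at time $t$ is at least a constant times $\log t$. Thus (W) fails at their limit, and by symmetry at every point.
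\end{proof}

\section{Boundary Harnack inequality and Poisson kernels}

\subsection{Proof of Theorem \ref{bhi}}

Run the $G(\cdot,y)$-chain from $x$. Put
$$h(z)=\frac{G(z,p)\,G(p,y)}{G(z,y)}.$$
We must bound $h(x)$ from below. The process $h(Z_{i\wedge T})$ is a supermartingale, and $h(z)\ge e^{-2b(1+d(z,p))}$ outside $B(y,1)$ by \eqref{harnack}. So the chain visits $\overline B(p,r)$ with probability at most $h(x)e^{2b(1+r)}$. Given one visit, the expected number of visits is at most $Ce^{2br}$, by \eqref{speed} summed over $n$. One more use of \eqref{speed} gives, for every $n\ge0$,
\begin{equation}\label{pairs}
\EE\,\#\{i\le T-n:\ Z_i,Z_{i+n}\in\overline B(p,r)\}\le C\,h(x)\,e^{6br-\delta n}.
\end{equation}

Let $\Lambda=1+12b/\delta$. Apply Lemma \ref{short} to the broken geodesic through $Z_0,\dots,Z_T,y$. The resulting quasi-geodesic meets $\overline B(p,R)$; let $s\le t$ be the parameters attached to a point of the intersection. Put $i=\min(\lfloor s\rfloor,T)$ and $i+n=\min(\lceil t\rceil,T)$. Then $Z_i$ and $Z_{i+n}$ lie in $\overline B(p,R+4+n/\Lambda)$. Such $i$ and $n$ exist almost surely, so \eqref{pairs} yields
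$$1\le C\,h(x)\,e^{6bR}\sum_{n\ge0}e^{-\delta n/2}.$$
This is the required inequality. \qed

\subsection{Proof of Proposition \ref{unique}}

Let $k^+\ne k^-$ be Poisson kernels at $\xi$. We shall find two trajectories of the $u$-chain, $u=k^++k^-$, that violate (W).

The function $f=k^+/u$ takes values in $(0,1)$ and is not constant. Choose $a,\kappa>0$ and points $z^\pm$ with $f(z^+)>a+\kappa$ and $f(z^-)<a-\kappa$. Put
$$A^+=\{f\ge a+\kappa\},\qquad A^-=\{f\le a-\kappa\},\qquad \rho(z)=\max_\pm d(z,A^\pm).$$

\emph{Step 1: the chain tends to $\xi$.} Near any other boundary point, $u=O(G(\cdot,o))=O(v)$. By compactness, $\psi=\log(u/v)$ is bounded above outside each neighborhood of $\xi$. By \eqref{climb}, $\psi(Z_i)\to\infty$. So $Z_i\to\xi$ almost surely.

\emph{Step 2: the chain is seldom close to both $A^+$ and $A^-$.} We show that, from any starting point,
\begin{equation}\label{sum}
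\EE\sum_{i\ge0}e^{-3b\rho(Z_i)}<\infty.
\end{equation}
Let $h=\min(k^+,au)$, which is superharmonic, and $g=h/u\in(0,1)$. Suppose that $\rho(z)\le r$. Let $h_B$ be the superharmonic function obtained from $h$ by harmonic replacement in $B=B(z,r+2)$.

The functions $k^+-h_B$ and $au-h_B$ are nonnegative and harmonic in $B$. The first is at least $\kappa u$ on $A^+$ and the second is at least $\kappa u$ on $A^-$. Both sets meet $\overline B(z,r)$. By \eqref{harnack}, both functions are at least $\kappa e^{-b(1+r)}u(z)$ at $z$, and hence so is their minimum $h-h_B$. Since $g\le h_B/u+{\bf 1}_B$, the estimate \eqref{speed} gives
$$\EE_z\,g(Z_n)\le g(z)-\kappa e^{-b(1+r)}+e^{b(3+r)-\delta n}.$$
Choose $n=n(r)\le C(1+r)$ so that the last term is at most $\frac\kappa2e^{-b(1+r)}$. At every other point we still have $\EE_z\,g(Z_n)\le g(z)$. By the Markov property,
$$\tfrac\kappa2\,e^{-b(1+r)}\,\PP(\rho(Z_i)\le r)\le\EE\,g(Z_i)-\EE\,g(Z_{i+n}).$$
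Summed over $i$, the right side telescopes to at most $n$. So the expected number of $i$ with $\rho(Z_i)\le r$ is at most $C(1+r)e^{br}$, and \eqref{sum} follows.

\emph{Step 3: a common clock.} Define
$$t_i=\inf_{j\ge0}\big(\psi(Z_{i+j})-\delta j\big).$$
By \eqref{climb}, the conditional probability given $Z_i$ that $t_i<\psi(Z_i)-3b\rho(Z_i)$ is at most $e^{-3b\rho(Z_i)}$. By \eqref{sum} and the Borel-Cantelli lemma, almost surely
\begin{equation}\label{clock}
\psi(Z_i)-3b\rho(Z_i)\le t_i\le\psi(Z_i)\qquad\text{for all large }i.
\end{equation}
Moreover $t_i=\min(\psi(Z_i),t_{i+1}-\delta)$ and $t_{i+1}\le\psi(Z_i)+2b$. Hence
$$\delta\le t_{i+1}-t_i\le\delta+2b.$$

\emph{Step 4: two curves running abreast.} The bounded martingale $f(Z_i)$ converges. So the chain started at $z^\pm$ eventually stays in $A^\pm$ with positive probability. Choose two such trajectories $(Z_i^\pm)$ that tend to $\xi$, satisfy \eqref{clock}, and have $\sum e^{-3b\rho(Z_i^\pm)}<\infty$. After discarding initial terms, we have $Z_i^\pm\in A^\pm$, $\rho(Z_i^\pm)\ge3$ and \eqref{clock} for all $i$. Put $\alpha^\pm(t_i^\pm)=Z_i^\pm$ and interpolate along geodesics. These curves are $\delta^{-1}$-Lipschitz and tend to $\xi$.

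Let $s\in[t_i^+,t_{i+1}^+]$, $t\in[t_j^-,t_{j+1}^-]$ and $D=d(Z_i^+,Z_j^-)$. Then $D\ge\rho(Z_i^+)$ and $D\ge\rho(Z_j^-)$. Hence
$$d(\alpha^+(s),\alpha^-(t))\ge D-2\ge D/3,\qquad |s-t|\le(\delta+2b)+b(1+D)+3bD\le CD.$$
So after an affine change of time on a common half-line, the curves run abreast. But on that half-line
$$\int e^{-9b\,d(\alpha^+(t),\alpha^-(t))}\,dt\le(\delta+2b)\sum_ie^{-3b\rho(Z_i^+)}<\infty.$$
This contradicts (W). \qed

\subsection{Proof of Proposition \ref{exist}}

The limit $k$ is positive and harmonic, and $k(o)=1$. Let $\xi'\ne\xi$. By (V) and Theorem \ref{bhi} with $p=o$, there is $C$ such that $K(x,y)\le C\,G(x,o)$ for all $x$ near $\xi'$ and $y$ near $\xi$. Hence $k\le C\,G(\cdot,o)$ near $\xi'$. \qed

\section{Necessity of the two conditions}

\subsection{Proof of Proposition \ref{spiral}}

The potential will be small along a family of spirals and large elsewhere. Let $\tau$ be the ray from $o$ to $\eta$. Let $(\xi_n)$ be a sequence in $Y$ that has every point of $Y$ as a subsequential limit. Starting with $R_0=10$, choose paths $\gamma_n$ and radii $R_n$ inductively so that:
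\begin{itemize}
\item $\gamma_n$ is a geodesic segment from $o$, followed by a $2\lambda$-spiral that lies outside $B(o,4R_{n-1})$;
\item $d(\gamma_n(s),\tau(s))\le1/n$ for $s\le4R_{n-1}$;
\item the endpoint $z_n$ of $\gamma_n$ is within $1/n$ of $\xi_n$, in a fixed metric on $\Xb$;
\item $\gamma_n\subset B(o,R_n-3)$.
\end{itemize}
Each point $q$ of $\gamma_n$ is reached after length at most $2\lambda|q|$. The closure $H$ of $\bigcup\gamma_n$ contains $\tau$.

By the gradient estimate \cite{CY}, there is $b_0=b_0(X)$ such that $|\nabla\log u|(x)\le b_0$ for positive solutions of $\Delta u=u$ on $B(x,1)$. Put $a=2\lambda b_0$ and $N=1+4a^2+2aC_X$. Choose $0<\theta\le a$ with $\theta^2+C_X\theta\le1/2$. Let $Q$ be smooth, with $1\le Q\le N$, $Q=1$ where $d(\cdot,H)\le1$, and $Q=N$ where $d(\cdot,H)\ge2$. The operator $\L=\Delta-Q$ is admissible. Its Green function is symmetric, and bounded on $\{d(x,y)\ge1\}$.

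We claim that there is $c>0$ such that, for all large $m$ and all $n>m$,
\begin{equation}\label{gain}
G(\tau(R_m),z_n)\ge c\,e^{\theta R_m}\,G(o,z_n).
\end{equation}
Write $R=R_m$, $u=G(\cdot,z_n)$ and $S=\{x:|x|\ge R,\ d(x,H)\le2\}$. The set $S$ contains $\overline B(z_n,2)$. The constants below do not depend on $m$ or $n$.

Let $x\in\partial S$, and choose $q$ on some $\gamma_k$ with $d(x,q)<3$. Then $|q|>R-3$, so $k>m$. If $|x|\le3R$, then $q$ is within $1$ of $\tau(|q|)$, so $x$ is within $7$ of $\tau(|x|)$. The pole lies outside $B(o,4R)$. Harnack's inequality and the gradient estimate along $\tau$ therefore give
\begin{equation}\label{near}
u(x)\le Ce^{a(|x|-R)}\,u(\tau(R))\qquad(x\in\partial S,\ |x|\le3R).
\end{equation}
Next let $c_0=\inf\{G(z,z'):d(z,z')\le2\}>0$ and $\tilde u=\min(u,c_0)$. Where $u<c_0$ the pole is at distance more than $2$, so $\log\tilde u$ is $b_0$-Lipschitz along $\gamma_k$. Thus $\tilde u(q)\le e^{a|q|}u(o)$. Also $u(x)\le C\tilde u(q)$, by the boundedness of $G$ if $u(q)\ge c_0$ and by \eqref{harnack} otherwise. So
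\begin{equation}\label{far}
u(x)\le Ce^{a|x|}\,u(o)\qquad(x\in\partial S).
\end{equation}

Put $\varrho=\hat d(o,\cdot)-R$ and
$$w=e^{\theta\varrho}+\frac{e^{-2a}}{2N}\,e^{2a\varrho}.$$
Where $Q=N$, both terms are supersolutions. In $B(o,R)$ we have $\varrho\le1$, so $\L w\le-\frac12e^{\theta\varrho}+\frac12e^{2a(\varrho-1)}\le0$. Hence $\L w\le0$ on $X\setminus S$. Using \eqref{near} for $|x|\le3R$ and \eqref{far} for $|x|\ge3R$, we get
$$u\le C\big(u(\tau(R))+e^{-aR}u(o)\big)\,w\qquad\text{on }\partial S.$$
On $X\setminus S$ the function $u$ is bounded and $w$ tends to infinity. The maximum principle therefore extends the inequality to $o$, where $w(o)\le Ce^{-\theta R}$. For large $R$ the term with $u(o)$ can be absorbed on the left. This proves \eqref{gain}.

Now use \eqref{green} at $q=\tau(R_{n-1})$, and \eqref{gain} twice. For large $n$ and all $n'>n$ we obtain
$$K(z_n,z_{n'})\ge c'e^{2\theta R_{n-1}}\,G(z_n,o).$$
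Suppose that $\xi\in Y$ is a Martin point. Letting $z_{n'}\to\xi$ along a subsequence shows that $k_\xi(z_n)/G(z_n,o)\to\infty$. But $(z_n)$ also accumulates at a point $\xi'\ne\xi$. So $k_\xi$ is not a Poisson kernel at $\xi$, a contradiction. \qed

\subsection{Proof of Proposition \ref{drift}}

Let $\alpha,\beta$ satisfy \eqref{abreast} and tend to $\xi$, and suppose that $\int e^{-cr}<\infty$, where $r(t)=d(\alpha(t),\beta(t))$. As $r$ is Lipschitz, $r(t)\to\infty$. We construct a drift that pushes towards the two curves and outwards along them.

\emph{Step 1: the operator.} Let $\Lambda=20\lambda^2$. With $\gamma$ ranging over $\{\alpha,\beta\}$, put
$$\Psi_\gamma(x)=\min_{t\ge0}\big(\Lambda\,\hat d(x,\gamma(t))-t\big),\qquad\Psi=\min(\Psi_\alpha,\Psi_\beta),$$
$$\zeta(x)=\inf_{\gamma,\,t}\big(3\lambda\,\hat d(x,\gamma(t))+t-r(t)\big),\qquad\Phi=\Psi+\zeta.$$
The minima exist because $|\gamma(t)|\ge t/\lambda-C$ by \eqref{abreast}.

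Given $x$, let $(\gamma,t)$ realize $\Psi(x)$, and put $d_x=d(x,\gamma(t))$. For any $(\gamma',s)$, inequality \eqref{ab2} gives
$$s-r(s)\ge t-r(t)-3|s-t|\ge t-4\lambda r(t)-3\lambda d_x-3\lambda\,d(x,\gamma'(s)).$$
So $\zeta$ is finite, and
\begin{equation}\label{Phi}
(\Lambda-3\lambda)\,d_x-4\lambda r(t)\le\Phi(x)\le(\Lambda+3\lambda)(1+d_x)-r(t).
\end{equation}

Both $\Psi$ and $\zeta$ are infima of uniformly Lipschitz smooth functions whose Laplacians have a common upper bound. So they are Lipschitz, and $\Delta\Psi,\Delta\zeta\le C$ in the sense of distributions. Where $\Psi$ is differentiable, $|\nabla\Psi|=\Lambda d_x/\sqrt{1+d_x^2}$. Comparing $t$ with slightly larger times shows that this number is at least $1$. If $d_x\ge1$, it is at least $\Lambda/\sqrt2$, while $|\nabla\zeta|\le3\lambda$. Thus, almost everywhere,
$$1\le|\nabla\Psi|\le\Lambda,\qquad\text{and}\qquad\nabla\Psi\cdot\nabla\Phi\ge1\ \text{ where }d_x\ge1.$$

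Let $F(s)=\int_{-\infty}^se^{-c\,r(\max(-s',0))}ds'$. Then $F(-\infty)=0$ and $|F''|\le2cF'$. Put
$$\L=\Delta-N\,\nabla\Psi\cdot\nabla.$$
If $N$ is large, the chain rule gives, in the weak sense and for some constant $C_1$,
\begin{equation}\label{super}
\L e^\Psi\le-e^\Psi,\qquad\L F(\Psi)\le-F'(\Psi),\qquad\L e^{c\Phi}\le C_1F'(\Psi).
\end{equation}
The first two use only the bounds on $|\nabla\Psi|$ and $\Delta\Psi$. For the third, $\L e^{c\Phi}\le ce^{c\Phi}(C-N\nabla\Psi\cdot\nabla\Phi)$ with $C$ independent of $N$. The right side is negative where $d_x\ge1$. Where $d_x<1$ we have $|\Psi+t|\le2\Lambda$, so \eqref{Phi} gives $e^{c\Phi}\le Ce^{-cr(t)}\le C'F'(\Psi)$.

By \eqref{super}, $\L$ is admissible, and $w=e^{c\Phi}+C_1F(\Psi)$ is positive, continuous and superharmonic. Constants are harmonic.

\emph{Step 2: a non-constant bounded harmonic function.} Suppose that $\Psi_\alpha(x)=\Psi_\beta(x)$. Then $\Psi(x)$ is realized on each curve; choose the realizing point farther from $x$. By \eqref{ab1}, $r(t)\le4\lambda d_x$, so $\Phi(x)\ge0$ by \eqref{Phi}. Hence $w\ge1$ on $\{\Psi_\alpha=\Psi_\beta\}$.

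Let $h_\alpha$ equal $\max(1-w,0)$ on $\{\Psi_\alpha<\Psi_\beta\}$ and $0$ elsewhere, and define $h_\beta$ symmetrically. These functions are continuous and subharmonic, and $h_\alpha\le1-h_\beta$. So there is a harmonic function $h$ with $h_\alpha\le h\le1-h_\beta$.

At the point $\alpha(t)$ we have $\Psi_\alpha\le\Lambda-t$ and $\Phi\le\Lambda+3\lambda-r(t)$, so $w(\alpha(t))\to0$. By \eqref{abreast} and \eqref{ab1},
$$\Psi_\beta(\alpha(t))\ge-t+(\Lambda-\lambda)\,r(t)/(2\lambda),$$
which exceeds $\Psi_\alpha(\alpha(t))$ for large $t$. Therefore $h(\alpha(t))\to1$. In the same way $h(\beta(t))\to0$.

\emph{Step 3: conclusion.} The open sets $U_j=\{\Psi<-j\}$ shrink to $\xi$. Indeed, for $x\in U_j$ we have $t>j$ and $d_x\le t/\Lambda$. So the segment $[x,\gamma(t)]$ lies outside $B(o,j/(2\lambda)-C)$. Since $\gamma(t)\to\xi$, condition (V) prevents a sequence $x_j\in U_j$ from accumulating anywhere but at $\xi$.

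By \eqref{super} and the Riesz decomposition, $P=\int G(\cdot,y)e^{\Psi(y)}dy$ is a potential. Integrating over unit balls gives $P\ge c'e^\Psi$. Let $u$ be a bounded positive harmonic function, and $R_u^{U_j}$ its r\'eduite on $U_j$. Then $u-R_u^{U_j}$ is nonnegative and subharmonic. It vanishes on $U_j$ and is at most a multiple of $P$ elsewhere, so it is zero. Thus $u$ is an increasing limit of potentials of measures carried by $U_j$, and
$$\inf_{y\in U_j}K(x,y)\le\frac{u(x)}{u(o)}\le\sup_{y\in U_j}K(x,y)\qquad\text{for fixed $x$ and large }j.$$
If $\xi$ were a Martin point, we would get $u=u(o)k_\xi$. This cannot hold for both $u=1$ and $u=1+h$. \qed

\section{Abundance or absence of Martin points}

We prove Theorem \ref{dich}. The following facts about compact rank one manifolds are due to Ballmann; see \cite{Ba1} and \cite[Chapter III]{Ba2}.
\begin{itemize}
\item[(B1)] The pairs $(g^-,g^+)$ of ends of regular axes of elements $g\in\Gamma$ are dense in $\Xinf^2$.
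\item[(B2)] For such $g$ and every $\xi\ne g^-$, we have $g^n\xi\to g^+$ as $n\to+\infty$.
\item[(B3)] The geodesic flow has a dense orbit in the unit tangent bundle $SM$, and the vectors tangent to rank one geodesics are dense.
\item[(B4)] If $(\eta_j,\xi_j)$ tends to the pair of ends of a rank one geodesic $\tau$, then for large $j$ some geodesic joins $\eta_j$ to $\xi_j$. Any such geodesics, suitably parametrized, converge to $\tau$.
\end{itemize}
Let $E$ be the set of forward endpoints of geodesics whose forward limit set in $SM$ is all of $SM$.

\begin{prop}\label{large}
The set $E$ is residual, and has full measure for every doubly ergodic measure $\mu$.
\end{prop}

\begin{proof}
Let $\mathcal T$ be the set of pairs whose $\Gamma$-orbit is dense in $\Xinf^2$. It is non-empty by (B1) and (B3). So for each non-empty open $O\subset\Xinf^2$, the open set $\Gamma O$ is dense. By ergodicity it is also conull for $\mu\times\mu$. Letting $O$ run through a countable base, we see that $\mathcal T$ is residual and conull.

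Let $(\eta,\xi)\in\mathcal T$. By (B3) and (B4), some geodesic from $\eta$ to $\xi$ has a dense orbit in $SM$. The orbit itself is meager, so its two limit sets, which are closed, cover $SM$. One of them contains a point of the orbit, and is therefore all of $SM$. Thus $\eta\in E$ or $\xi\in E$.

By Fubini's theorem, the section $\mathcal T_\eta$ is conull for almost every $\eta$. Either all these $\eta$ lie in $E$, or one of them does not and then $E\supset\mathcal T_\eta$. In both cases $E$ is conull. The same argument with the Kuratowski-Ulam theorem shows that $E$ is residual.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dich}]
(i) For each $\lambda$ the $\lambda$-visible pairs form a non-empty open set. By (B1) it contains the ends of a regular axis $\tau$. Lemma \ref{recur} applies, with this $\tau$, at every $\xi\in E$. With Proposition \ref{width}, this shows that every point of $E$ satisfies (V) and (W). Theorem \ref{main} and Proposition \ref{large} give (i).

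(ii) Suppose that no pair is $\lambda$-visible, and write $\rightsquigarrow$ for $\rightsquigarrow_{3\lambda}$. Let $g$ be as in (B1). Lemma \ref{nearest} gives $\eta$ with $\eta\rightsquigarrow g^-$ and $\eta\rightsquigarrow g^+$. If $\eta=g^-$, then $g^-\rightsquigarrow g^+$. Otherwise $g^+\rightsquigarrow g^-$ by (B2), since the relation is closed and invariant. By (B1), the relation and its transpose cover $\Xinf^2$. Being closed, the relation therefore contains a product $U\times U'$ of non-empty open sets.

Choose $g$ with $g^+\in U$ and $g^-\in U'$. For $\xi\ne g^+$ and large $n$ we have $g^{-n}\xi\in U'$, and hence $g^+\rightsquigarrow\xi$. By closedness this holds for all $\xi\in\Xinf$. Proposition \ref{spiral} gives (ii).

\emph{Examples of {\rm(i)}.} Let $\Gamma$ be non-elementary relatively hyperbolic. Its Floyd boundary is non-trivial \cite{Ge}. So there are divergent sequences $x_n,y_n$ in $X$ that stay a definite distance apart for the length element $(1+|x|)^{-2}ds$. We may assume that they converge to $\xi,\xi'\in\Xinf$. Radial segments outside $B(o,R)$ have new length at most $1/R$, so sequences with the same limit in $\Xinf$ are asymptotic in the new metric. By Lemma \ref{nearest}, a $\lambda$-quasi-geodesic outside $B(o,R)$ has new length at most $18\lambda^2/R$; this is Karlsson's lemma \cite{Ka}. Hence $\xi$ and $\xi'$ are $\lambda$-visible for every $\lambda$.

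\emph{An example of {\rm(ii)}.} We use spirals like those drawn in \cite{QR} for the Croke-Kleiner group. Suppose that $\xi_0,\dots,\xi_k\in\Xinf$ have consecutive Tits angles at most $\pi/2$. Let $p_i$ be the point at distance $2^iR$ on the ray from $o$ to $\xi_i$. Comparison angles at $o$ are bounded by Tits angles \cite[II.9.8]{BH}, so $d(p_i,p_{i+1})\le\sqrt5\cdot2^iR$. A point $x\in[p_i,p_{i+1}]$ thus has $|x|\ge\frac12(3-\sqrt5)2^iR\ge2^iR/3$. Along the broken geodesic $p_0,\dots,p_k$, it is reached after length at most $6\cdot2^iR-R$. So this path is an $18$-spiral, and letting $R\to\infty$ gives $\xi_0\rightsquigarrow_{18}\xi_k$.

Let $\Sigma$ be a torus with a disc removed, with a non-positively curved metric that is a product near its geodesic boundary of length $1$. Glue two copies of $\Sigma\times{\mathbb R}/{\mathbb Z}$ along their boundaries, exchanging the two circle factors. The result $M$ is closed and non-positively curved. It has rank one, as one sees on a geodesic that passes through negatively curved parts of two adjacent pieces.

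Its universal cover is a tree of blocks $\widetilde\Sigma\times{\mathbb R}$. The ${\mathbb R}$-factors of adjacent blocks are orthogonal in a common flat. So any two endpoints of ${\mathbb R}$-factors are joined by a chain as above. These endpoints form a $\Gamma$-invariant set, which is dense in $\Xinf$ by (B1) and (B2). If $\eta$ is one of them, it follows that $\eta\rightsquigarrow_{18}\xi$ for every $\xi\in\Xinf$. By Proposition \ref{spiral} some operator $\Delta-Q$ has no Martin point, so $M$ falls under (ii).
\end{proof}

\end{document}
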